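\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathcal C}

\begin{document}

\title[Coding Multiplicity and Periodic Critical Points]{Coding Multiplicity and Periodic Critical Points: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simon and Xiao proved that a self-similar system on the line with a finite critical set has unbounded coding multiplicity exactly when one of its critical points is periodic, and that this never happens if the contraction ratios are commensurable. We give a short, self-contained proof of both assertions. The first is obtained by repeatedly deleting common prefixes. The second follows from a local fact that needs no finiteness assumption: in a commensurable system, a periodic critical point is never isolated in the critical set. Nearby critical points are produced by exchanging two adjacent symbols in a single coding.
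\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Consider an iterated function system (IFS) $\Phi=\{\varphi_i\}_{i\in\Lambda}$ on $\R$ with $2\leq\#\Lambda<\infty$, where
\[
    \varphi_i(x)=\lambda_ix+a_i,\qquad 0<r_i:=|\lambda_i|<1.
\]
Its attractor $K=\bigcup_{i\in\Lambda}\varphi_i(K)$ (see Hutchinson~\cite{Hut81}) is always assumed to have more than one point. It is the image of $\Sigma:=\Lambda^{\mathbb N}$ under the \emph{coding map}
\[
    \Pi(\omega):=\lim_{n\to\infty}\varphi_{\omega_1}\circ\cdots\circ\varphi_{\omega_n}(0),
\]
and the elements of $\Pi^{-1}(x)$ are the \emph{codings} of $x$. Following Simon and Xiao~\cite{SX26}, we say that the \emph{uniformly bounded coding condition} (UBC) holds if
\[
    \sup_{x\in K}\#\Pi^{-1}(x)<\infty.
\]

Multiple codings originate in the \emph{critical set}
\[
    \C:=\bigcup_{i\neq j}\varphi_i(K)\cap\varphi_j(K).
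\]
When this set is finite, $\Phi$ is said to have the \emph{finite intersection property} (FIP). How much separation follows from the FIP depends on the setting. It gives the open set condition for connected self-similar sets in the plane, by a theorem of Bandt and Rao~\cite{BR07}. It does not do so on the line, where Kamalutdinov and Tetenov~\cite{KT20} found a counterexample with just one critical point. Deng and Lau~\cite{DL08} obtained the open set condition from the stronger assumption of post-critical finiteness, provided that the linear parts are commensurable.

\subsection{Finite critical sets and periodic points}

Call a point \emph{periodic} if it is fixed by $\varphi_{u_1}\circ\cdots\circ\varphi_{u_p}$ for some $p\geq1$ and $u_1,\ldots,u_p\in\Lambda$. The system is \emph{commensurable} if all the $r_i$ are rational powers of one number $r\in(0,1)$. The purpose of this note is to give a simpler proof of the main structural theorem of Simon and Xiao.

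\begin{theorem}[{\cite[Theorem 1.2]{SX26}}]\label{thm:main}
    For an IFS $\Phi$ with the FIP, the following three statements are equivalent:
    \begin{enumerate}
        \item the UBC fails;
        \item some point of $K$ has infinitely many codings;
        \item $\C$ contains a periodic point.
    \end{enumerate}
    If in addition $\Phi$ is commensurable, then all three are false, and so the UBC holds.
\end{theorem}

Most of the work in~\cite{SX26} goes into the last assertion. The authors show that every long word shares its derivative with many other words. They then apply the pigeonhole principle twice to a large family of codings, cut at a stopping time, to find two cylinders with equal derivatives and a long common suffix. Replacing that suffix in many ways, and ruling out exact overlaps, gives more than $\#\C$ points in the intersection of two incomparable cylinders.

We replace this count by the following statement, in which the FIP is not assumed.

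\begin{proposition}\label{prop:accum}
    If $\Phi$ is commensurable, then every periodic point of $\C$ is an accumulation point of $\C$.
\end{proposition}

The idea is as follows. Let $x\in\C$ be periodic. One first-level piece is mapped into itself by a contraction fixing $x$. A second piece also contains $x$, and exchanging two adjacent symbols far out in the corresponding coding produces points of that piece close to $x$. By commensurability, infinitely many of these points lie on a single orbit of the contraction, and so they belong to the first piece as well.

Several ingredients come from earlier work. The observation that a point is translated when a block of its coding is replaced by a block with the same derivative underlies~\cite[Corollary 2.7]{SX26}. What is new here is that one such replacement suffices, because it can be made at arbitrarily small scales. In the equivalence, our arguments for $(1)\Rightarrow(2)$ and $(3)\Rightarrow(1)$ are those of~\cite[Lemma 2.5(1) and Example 2.3]{SX26}; the latter also appears in Tetenov~\cite[Proposition 4.1]{Tet20}. For $(2)\Rightarrow(3)$ we keep the idea in~\cite{SX26} of visiting a critical point twice, but we do not need to count paths in a tree.

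\subsection{Organization of the paper}

Section~\ref{sec:proof} contains the complete proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:accum}; no result of the papers above is used there. Section~\ref{sec:remarks} gives an example and comments on the scope of the argument.

\section{Coding multiplicity and periodicity}\label{sec:proof}

\subsection{Symbolic preliminaries}

For a finite word $w=w_1\cdots w_n$, put $\varphi_w:=\varphi_{w_1}\circ\cdots\circ\varphi_{w_n}$, $\lambda_w:=\lambda_{w_1}\cdots\lambda_{w_n}$ and $K_w:=\varphi_w(K)$. The empty word corresponds to the identity map. We write $|w|$ for the length of $w$, $\omega|_n$ for the first $n$ symbols of $\omega\in\Sigma$, and $\sigma$ for the left shift.

Since $\Pi(w\omega)=\varphi_w(\Pi(\omega))$, a point belongs to $K_w$ exactly when it has a coding that starts with $w$. In particular, $\C$ consists of the points that have two codings with different first symbols. It also follows that $\#\{w\in\Lambda^n:x\in K_w\}$ increases to $\#\Pi^{-1}(x)\in\mathbb N\cup\{\infty\}$ as $n\to\infty$. So the UBC can equally be expressed as a uniform bound on these numbers, as is done in~\cite{SX26}.

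\subsection{Common prefixes and infinite fibres}

\begin{lemma}\label{lem:prefix}
    Let $F$ be a set of at least two codings of a point $x$, and let $w$ be their longest common prefix. Then $\varphi_w^{-1}(x)$ lies in $\C$ and has at least $\#F$ codings.
\end{lemma}
\begin{proof}
    Deleting $w$ from the members of $F$ gives distinct codings of $\varphi_w^{-1}(x)$. By the maximality of $w$, they do not all start with the same symbol.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (the equivalence)]
    $(1)\Rightarrow(2)$. By Lemma~\ref{lem:prefix} with $F=\Pi^{-1}(x)$, a point $x$ with more than one coding has no more codings than some point of $\C$. As $\C$ is finite, the UBC holds if all fibres are finite.

    $(2)\Rightarrow(3)$. Let $x_0$ have infinitely many codings. Infinitely many of them start with the same symbol. Applied to these, Lemma~\ref{lem:prefix} gives a \emph{non-empty} word $w^{(1)}$ and a point $x_1\in\C$ with infinitely many codings such that $x_0=\varphi_{w^{(1)}}(x_1)$. Repeating this step, we get non-empty words $w^{(n)}$ and points $x_n\in\C$ with $x_{n-1}=\varphi_{w^{(n)}}(x_n)$ for all $n\geq1$. Since $\C$ is finite, $x_m=x_n$ for some $1\leq m<n$. This point is fixed by $\varphi_{w^{(m+1)}\cdots w^{(n)}}$.

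    $(3)\Rightarrow(1)$. Let $x\in\C$ be fixed by $\varphi_u$, with $u$ non-empty, and choose a coding $\omega$ of $x$ with $\omega_1\neq u_1$. For every $k\geq0$, the sequence $u^k\omega$ is a coding of $x$. These codings are distinct, because $u^k\omega$ first differs from $uuu\cdots$ at position $k|u|+1$.
\end{proof}

\subsection{Commensurable systems}

The next lemma holds for every IFS under consideration.

\begin{lemma}\label{lem:swap}
    For each $\omega\in\Sigma$ there is $t\neq0$ such that $\Pi(\sigma^n\omega)+t\in K$ for infinitely many $n$.
\end{lemma}
\begin{proof}
    Let $p_i$ be the fixed point of $\varphi_i$. If the sequence $(p_{\omega_n})$ is eventually equal to some $p$, then $\Pi(\sigma^n\omega)=p$ for all large $n$. In this case take $t=y-p$ for any $y\in K\setminus\{p\}$.

    Otherwise there are symbols $i,j$ with $p_i\neq p_j$ such that $\omega_{n+1}\omega_{n+2}=ij$ for infinitely many $n$. From $\varphi_i(y)=\lambda_iy+(1-\lambda_i)p_i$ we see that $\varphi_{ji}-\varphi_{ij}$ is the constant
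    \begin{equation}\label{eq:swap}
        t:=(1-\lambda_i)(1-\lambda_j)(p_j-p_i)\neq0.
    \end{equation}
    For each such $n$ we have $\Pi(\sigma^n\omega)+t=\varphi_{ji}\bigl(\Pi(\sigma^{n+2}\omega)\bigr)\in K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:accum}]
    After replacing $r$ by a root, we may assume that every $r_i$ is a positive integer power of $r$. Let $x\in\C$ be fixed by $\varphi_u$, with $u$ non-empty. After replacing $u$ by $uu$, we have $\lambda_u=r^k$ for an integer $k\geq1$.

    Choose a coding $\omega$ of $x$ with $\omega_1\neq u_1$. Lemma~\ref{lem:swap} gives $t\neq0$ and an infinite set $N$ of positive integers such that
    \[
        z_n:=x+\lambda_{\omega|_n}t=\varphi_{\omega|_n}\bigl(\Pi(\sigma^n\omega)+t\bigr)\in K_{\omega_1},\qquad n\in N.
    \]
    Write $\lambda_{\omega|_n}=\pm r^{e_n}$, where the integers $e_n$ are strictly increasing. Passing to an infinite subset of $N$, we may assume that the sign and the residue of $e_n$ modulo $k$ are constant on $N$. Let $m:=\min N$. For $n\in N\setminus\{m\}$ we then have $\lambda_{\omega|_n}=\lambda_u^\ell\lambda_{\omega|_m}$, where $\ell=(e_n-e_m)/k$ is a positive integer. Since $\varphi_u(x+h)=x+\lambda_uh$, it follows that
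    \[
        z_n=\varphi_u^\ell(z_m)\in K_{u_1}.
    \]
    Hence $z_n\in K_{\omega_1}\cap K_{u_1}\subset\C$. These points differ from $x$ and converge to $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (the commensurable case)]
    A finite set has no accumulation point, so (3) is false by Proposition~\ref{prop:accum}. By the equivalence, (1) and (2) are false too.
\end{proof}

\section{An example and further remarks}\label{sec:remarks}

Commensurability cannot be omitted from Proposition~\ref{prop:accum}. The four-map family of Simon and Xiao shows this, and it also makes the points $z_n$ explicit.

\begin{example}
    Let $0<\varepsilon<1/100$ and $0<p<\varepsilon/2\leq q\leq\varepsilon$, and put
    \[
        \varphi_0(x)=px,\quad \varphi_1(x)=qx+\tfrac{1-q}{2},\quad \varphi_2(x)=px+\tfrac12-p,\quad \varphi_3(x)=px+1-p.
    \]
    The point $1/2=\varphi_1(1/2)=\varphi_2(1)$ is periodic and critical. According to~\cite[Theorem 2.9]{SX26}, for fixed $p$ and almost every $q$ it is the only critical point. If instead $q^k=p^\ell$ for positive integers $k,\ell$, then
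    \[
        \varphi_1^{kn}(0)=\tfrac12-\tfrac12q^{kn}=\varphi_2\circ\varphi_3^{\ell n-1}\bigl(\tfrac12\bigr)\in K_1\cap K_2,\qquad n\geq1,
    \]
    and these critical points accumulate at $1/2$.
\end{example}

\begin{remark}
    The proof of the equivalence is valid for any finite family of injective contractions of a complete metric space. The proof of Proposition~\ref{prop:accum} applies to affine systems $x\mapsto A^{k_i}x+a_i$ on $\R^d$ with more than one point in the attractor, where $A$ is an invertible contracting matrix and the $k_i$ are positive integers. One replaces $r$ by $A$, and~\eqref{eq:swap} by the non-zero vector $t=(I-A^{k_i})(I-A^{k_j})(p_j-p_i)$. So Theorem~\ref{thm:main} holds in full for these systems.
\end{remark}

\begin{remark}
    Simon and Xiao ask whether $(1)\Rightarrow(2)$ remains true without the FIP~\cite[Question 5.1]{SX26}. Our proof of that implication takes a maximum over the finite set $\C$, and it does not answer their question.
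\end{remark}

\end{document}
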